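\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\begin{document}

\begin{center}
{\large\bf EXACT VIRASORO CHARGES AND THE ENTROPY\\[.3cm]
OF BLACK STRINGS AND BLACK HOLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Two commuting Virasoro algebras are constructed on the full nonlinear
phase space of a black hole exterior, in any dimension $D\ge3$ and for
any covariant Lagrangian. They act by smooth diffeomorphisms. Their
charges are exactly integrable, without counterterms, flux conditions,
axisymmetry or a restriction on the horizon topology. Integrability
determines the central charges and the conformal weights up to one
constant, and the Cardy formula equals the Wald entropy $S$ whatever this
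constant is. A Schwarzschild string may therefore have any length. If the
quantum spectrum is assumed to have a modular invariant completion, the
number of black hole states of given spin and entropy at most $S$ is
asymptotic to $e^S/S$, again independently of the constant.
\end{abstract}
\bigskip

Our goal is to turn the conformal symmetry used in counting horizon
states into an exact symmetry of the gravitational phase space. We give
closed formulas for two sets of Virasoro charges, valid in the presence of
matter, radiation and higher curvature couplings. We show that their
central charges and weights satisfy Cardy's relation with the Wald
entropy, with no parameter of the solution or of the charges adjusted for
the purpose. These classical results need no assumption about quantum
gravity. We then quantize the charges and count states. This last step,
like every use of the Cardy formula at a horizon, assumes modular
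invariance, which we do not derive.

Black hole states have been counted by several methods, among them string
theory \cite{SV} and the gravitational path integral \cite{BLMS}. The
method based on horizon symmetry goes back to \cite{Strom,Carlip} and was
applied to higher curvature theories in \cite{CPP}. Das, Ghosh and Mitra
\cite{DGM} obtained two Virasoro algebras for the five dimensional
Schwarzschild string. They had to fix its length by
$3\ell=4\sqrt2\,\pi GM$, and their weight $L_0=c/12$ is outside the range
$L_0\gg c$ where Cardy's formula \cite{Cardy} is guaranteed. The strongest
later results start from the vector fields found for Kerr by Haco,
Hawking, Perry and Strominger \cite{HHPS}. These were extended to all
axisymmetric bifurcate horizons of Einstein gravity in \cite{CCLST}, and
conditions on the perturbations which make them integrable were found in
\cite{CS,Chen}; Ref.~\cite{CS} also recovers the microcanonical Cardy
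formula. These vector fields, however, are singular at the bifurcation
surface. Each copy is regular on only one of the two horizons, and the
central terms are evaluated on the symmetric background. Averin
\cite{Averin} proposed field dependent generators of Sugawara type for
Schwarzschild, but determined them only at the reference solution. A
recent study \cite{Set} lists regularity and nonlinear integrability as
open, and finds no central term among smooth horizon charges with fixed
parameters.

We will start from just such a centreless algebra, that of the
diffeomorphisms and normal boosts of a horizon section \cite{DGGP,DF}, and
look for the Virasoro charges among nonlinear functions of its generators.
Two ideas are borrowed. In three dimensions the horizon charges form a
Heisenberg algebra, from which a twisted Sugawara formula gives the
Virasoro algebra \cite{Afshar}. In higher dimensional Einstein gravity,
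Grumiller {\it et al.} \cite{GPSTZ} divided the momentum density by the
area density and found a Heisenberg algebra deformed by a curvature term,
which is nonzero for Kerr. We extract an undeformed Heisenberg algebra on a
circle from an arbitrary horizon, supply it with zero modes that carry the
whole entropy and angular momentum, and find exactly when the conformal
transformations built on it are integrable. We set $\hbar=1$.

The Schwarzschild string will serve as a running example. In Kruskal
coordinates it reads
\begin{equation}
ds^2=-\frac{4R_s^3}{r}e^{-r/R_s}dU\,dV+r^2(d\theta^2+\sin^2\theta\,d\phi^2)
+\Big(\frac{\ell}{2\pi}\Big)^2dx^2 ,
\label{string}
\end{equation}
with $UV=(1-r/R_s)e^{r/R_s}$, $R_s=2GM$, $x\sim x+2\pi$ and $G_5=\ell G$.
In general we take a Lagrangian built covariantly from the metric and
tensor matter fields, together called $\Psi$, and finitely many of their
derivatives. Let $\Sigma$ be a Cauchy surface of the exterior, whose inner
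boundary is a closed, connected, oriented surface $B$ of dimension $D-2$.
Near $B$ we fix coordinates $(U,V,z)$, with $z\in B$ and $B=\{U=V=0\}$.
We admit all smooth solutions, with any given asymptotic conditions, for
which $B$ is spacelike and $dU$, $dV$ are null on $B$. The last condition
is only a choice of coordinates.

This class is preserved by the vector fields which near $B$ have the form
\begin{equation}
\xi=Z+bK ,\qquad K=V\partial_V-U\partial_U ,
\label{xi}
\end{equation}
where $Z$ is a smooth vector field and $b$ a smooth function on $B$. They
are cut off smoothly away from $B$. Let $\Theta$ be a covariant symplectic
potential, $\Omega$ the symplectic form on $\Sigma$, and $Q_\xi$ the
Noether charge form, which is covariant and linear in $\xi$ and its
derivatives. For every solution $\Psi$ and every linearized solution
$\delta\Psi$ one has the identity \cite{IW}
\begin{equation}
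\Omega(\delta\Psi,\cL_\xi\Psi)=\int_B(\delta Q_\xi-\xi\cdot\Theta),
\label{iw}
\end{equation}
in which $\xi$ is not varied. (This fixes our sign for $\Omega$. The other
sign would exchange $L_n$ and $L_{-n}$ below.) The vectors (\ref{xi}) are
tangent to $B$, so the last term vanishes. Their generators are therefore
\begin{equation}
H[\xi]=\int_BQ_\xi=\int_B(j_AZ^A+p\,b),
\label{H}
\end{equation}
where the densities $j_A$ and $p$ are defined by integrating by parts on
$B$. Covariance gives
$\delta_{\xi_2}Q_{\xi_1}=\cL_{\xi_2}Q_{\xi_1}+Q_{[\xi_1,\xi_2]}$. The first
term integrates to zero on $B$, and hence
\begin{equation}
\delta_{\xi_2}H[\xi_1]=H\big[[\xi_1,\xi_2]\big].
\label{corner}
\end{equation}
Since (\ref{iw}) holds at each solution separately, it also covers field
dependent vectors. If a functional $F$ has
$\delta F=\int_B(Z^A\delta j_A+b\,\delta p)$, with smooth $Z$ and $b$ which
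may depend on $\Psi$, then $\delta F=\Omega(\delta\Psi,\cL_{Z+bK}\Psi)$
for {\it all} $\delta\Psi$. Thus $F$ is an exact Hamiltonian for $Z+bK$.
The bracket $\{F_1,F_2\}$ is the change of $F_1$ under the transformation
generated by $F_2$.

The vector $K$ commutes with all of (\ref{xi}). Its charge
\begin{equation}
s=H[K]=\int_Bp ,\qquad S\equiv2\pi s ,
\end{equation}
therefore commutes with every functional of $j_A$ and $p$. On a bifurcate
Killing horizon in Kruskal coordinates, $K$ is the Killing vector of unit
surface gravity, and $S$ is by definition the Wald entropy
\cite{Wald,IW}. In Einstein gravity $Q_\xi$ is the contraction of
$\nabla\xi/16\pi G_D$ with the binormal, times the area element. On $B$ we
have $\nabla(bK)=b\,(dV\otimes\partial_V-dU\otimes\partial_U)$, and the
contraction is $2b$ because $dU$ and $dV$ are the null conormals. So in
that theory $p$ is the area density divided by $8\pi G_D$, and
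$S=A/4G_D$ on every solution.

Next choose an open tube $S^1\times Y\subset B$, with coordinates $(x,y)$
and $x\sim x+2\pi$. Our phase space $\Gamma$ consists of the admitted
solutions which have $s>0$ and have $p>0$ on the tube. In Einstein gravity
this excludes nothing. In any other theory, a solution with positive
entropy has $p>0$ on some coordinate ball, and a neighbourhood of a circle
in that ball is a suitable tube. (For $D=3$ the tube is $B$ itself, and we
require $p>0$ there.) Fix a smooth positive measure $dy$ on $Y$, a smooth
function $u(y)$ of compact support with $\int u^2dy=1$, and a smooth vector
field $Z_0$ on $B$ which equals $\partial_x$ near
$S^1\times{\rm supp}\,u$. Put $J=H[Z_0]$. If $B$ carries an effective
circle action, we make the tube out of free orbits and let $Z_0$ generate
the action. Then $J$ is the angular momentum of the horizon. Otherwise
$Z_0$ can be $\partial_x$ times a cutoff. In neither case need $Z_0$ be an
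isometry. For (\ref{string}) we take $Y=S^2$,
$dy=\sin\theta\,d\theta\,d\phi/4\pi$ and $u=1$.

We write $\av{g}=\oint g\,dx/2\pi$, $\tilde g=g-\av g$ and
$g'=\partial_xg$, and refer densities on the tube to $dx\,dy/2\pi$. For
$\xi_i=a_i\partial_x+b_iK$, with coefficients depending on both $x$ and
$y$,
\[
[\xi_1,\xi_2]=(a_1a_2'-a_2a_1')\,\partial_x+(a_1b_2'-a_2b_1')\,K .
\]
Insert this in (\ref{corner}) and let $a_1,b_1$ be arbitrary test
functions. It follows that $a\partial_x+bK$ acts by $\delta p=(ap)'$ and
$\delta j_x=aj_x'+2a'j_x+pb'$. In terms of $\omega=j_x/p$,
\begin{equation}
\delta p=(ap)',\qquad \delta\omega=(a\omega+b)' .
\label{law}
\end{equation}
No other component of $j_A$ and no $y$-derivative occurs, which is why the
curvature term of \cite{GPSTZ} will be absent. Define
\begin{equation}
\tilde\cP(x)=\int u\,\tilde p\;dy ,\qquad
\tilde\cA(x)=\int u\,\tilde\omega\;dy ,
\end{equation}
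and let $g(x)$ be a fixed periodic function. The charge $\av{g\tilde\cP}$
generates the vector $u\tilde gK$. Since
$\delta\omega=(\delta j_x-\omega\,\delta p)/p$ for any variation, the
charge $\av{g\tilde\cA}$ generates $(u\tilde g/p)(\partial_x-\omega K)$.
Both vectors extend smoothly by zero outside the tube. By (\ref{law}) the
first gives $(\delta p,\delta\omega)=(0,ug')$ and the second gives
$(ug',0)$. Their effects on $(\tilde\cP,\tilde\cA)$ are thus $(0,g')$ and
$(g',0)$.

The zero modes must commute with these oscillators. The charge $s$ does,
but $J$ does not: it generates
$(\delta\tilde\cP,\delta\tilde\cA)=(\tilde\cP',\tilde\cA')$. By the last
paragraph, $\av{\tilde\cP\tilde\cA}$ generates the same change. As in a
coset construction, the difference commutes with the oscillators, and we
set
\begin{equation}
J_0=J-\av{\tilde\cP\tilde\cA},\qquad \cP=s+\tilde\cP,\qquad
\cA=\frac{J_0}{s}+\tilde\cA .
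\end{equation}
We now have a Heisenberg algebra on all of $\Gamma$, with $s$ and $J_0$ in
its centre:
\begin{equation}
\{\cA,\av{g\cP}\}=\{\cP,\av{g\cA}\}=g',\qquad
\{\cP,\av{g\cP}\}=\{\cA,\av{g\cA}\}=0 .
\label{heis}
\end{equation}
By construction $\av\cP=s$ and $\av{\cP\cA}=J$.

To see how conformal transformations should act on these variables,
consider the string, possibly boosted along its length. By homogeneity
$p=s$ and $\omega=J/s$ are constant. The conformal coordinates of
\cite{HHPS,CCLST} are
\[
w^+=Ve^{\alpha_+x},\qquad w^-=Ue^{\alpha_-x},\qquad
\rho=e^{(\alpha_++\alpha_-)x/2},
\]
where $\alpha_\pm/2\pi$ are two temperatures, so far arbitrary. Pull the
solution back by $(U,V,x)\mapsto(e^{-\sigma(x)}U,e^{\sigma(x)}V,f(x))$.
Then $\cP=sf'$ and $\cA=(J_0/s)f'+\sigma'$, with $J_0$ equal to the
original $J$. The coordinates $w^\pm$ become $Ve^{\Phi_+}$ and
$Ue^{\Phi_-}$, with $\Phi_\pm=\alpha_\pm f\pm\sigma$. The derivatives
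$I_\pm=\Phi_\pm'$ are therefore
\begin{equation}
I_\pm=\mu_\pm\cP\pm\cA ,\qquad \alpha_\pm=\av{I_\pm}=\mu_\pm s\pm J_0/s .
\label{I}
\end{equation}
The conformal vector of \cite{HHPS,CCLST} is
${\cal E}\partial_++\frac12(\partial_+{\cal E})\rho\,\partial_\rho$, with
${\cal E}=\alpha_+w^+\epsilon(\alpha_+^{-1}\log w^+)$ and $\epsilon$
periodic. On $V=1$ it fixes $w^-$ and shifts $x$ by
$(\alpha_+\epsilon+\epsilon')/(\alpha_++\alpha_-)$. Up to a multiple of
$\partial_V$, it therefore agrees there with the smooth vector
\begin{equation}
\xi_\epsilon=\frac{\alpha_+\epsilon(x)+\epsilon'(x)}{\alpha_++\alpha_-}
\,(\partial_x+\alpha_-K).
\label{smooth}
\end{equation}
At $f=x$, $\sigma=0$ this vector gives
$\delta\Phi_+=\epsilon\Phi_+'+\epsilon'$ and $\delta\Phi_-=0$. In other
words $e^{\Phi_+}=\partial w^+/\partial V$ transforms as a Jacobian.

We adopt this law on the whole of $\Gamma$. Define $I_\pm$ and
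$\alpha_\pm$ by (\ref{I}). Here $\mu_\pm$ may be any functions on $\Gamma$
which have a positive sum and are unchanged by the transformations
(\ref{heis}), for instance functions of $s$, $J_0$ and the charges at
infinity. Put $\gamma=\epsilon I_++\epsilon'$. Let $X_\epsilon$ be the
transformation generated at each solution by $\av{g_1\cP}+\av{g_2\cA}$,
with parameters $g_2=\gamma/(\mu_++\mu_-)$ and $g_1=\mu_-g_2$ frozen at
their values on that solution. It reduces to (\ref{smooth}) on the string,
and by (\ref{heis}) it acts everywhere as
\begin{equation}
\delta I_+=(\epsilon I_++\epsilon')',\qquad\delta I_-=0 .
\label{conf}
\end{equation}
It has a charge only if the one-form
\begin{equation}
\lambda_\epsilon=\Omega(\delta\Psi,X_\epsilon)
=\frac{\av{\gamma\,(\delta\cA+\mu_-\delta\cP)}}{\mu_++\mu_-}
\end{equation}
is closed. Evaluate $\delta\lambda_\epsilon$ on the two variations
$(\delta\cP,\delta\cA)=(0,g')$ and $(g',0)$ supplied by (\ref{heis}).
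Neither changes $\mu_\pm$, and the result is
$\av{\epsilon g'^2}(\mu_--\mu_+)/(\mu_++\mu_-)$. Hence
$\mu_+=\mu_-\equiv\mu$. With this,
\[
\lambda_\epsilon=\frac12\,\delta\av{\epsilon\cP\cA+\epsilon'\cP}
+\frac\mu4\,\delta\av{\epsilon\cP^2}
+\frac1{4\mu}\,\delta\av{\epsilon\cA^2+2\epsilon'\cA}.
\]
Contracting $\delta\lambda_\epsilon$ with the variation $(0,g')$ now gives
$\av{(\epsilon\cA+\epsilon')g'}\,\delta\mu/2\mu^2$. At any point of
$\Gamma$ we can choose $\epsilon$ so that $\epsilon\cA+\epsilon'$ is not
constant, since the $\epsilon$ which make it constant form a space of
dimension at most two. Hence $\delta\mu=0$. Conversely, $\lambda_\epsilon$
is visibly exact when $\mu$ is constant. We conclude that {\it the
transformations $X_\epsilon$ are all integrable if and only if
$\mu_+=\mu_-=1/k$, with $k>0$ a constant on each connected component of
$\Gamma$.} The temperatures are then
\begin{equation}
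\alpha_\pm=\frac sk\pm\frac{J_0}{s}.
\label{alpha}
\end{equation}

Fix such a $k$. Then $\lambda_\epsilon=\delta\av{\epsilon T_+}$, where
\begin{equation}
T_\pm=\frac k4\big(I_\pm^2-2I_\pm'\big),\qquad I_\pm=\frac{\cP}{k}\pm\cA .
\label{T}
\end{equation}
Equation (\ref{heis}) gives $\{I_\pm,\av{gI_\pm}\}=\pm2g'/k$ and
$\{I_\mp,\av{gI_\pm}\}=0$. So the two sectors commute, and
$\av{\epsilon T_\pm}$ generates
$\delta I_\pm=\pm(\epsilon I_\pm+\epsilon')'$. Substituting in (\ref{T}),
\begin{equation}
\{T_\pm,\av{\epsilon T_\pm}\}=\pm\Big(\epsilon T_\pm'+2\epsilon'T_\pm
-\frac k2\,\epsilon'''\Big).
\end{equation}
The modes $L_n^\pm=\av{e^{\pm inx}T_\pm}+\frac k4\delta_{n0}$ therefore
satisfy $\{L^+_m,L^-_n\}=0$ and
\begin{equation}
i\{L^\pm_m,L^\pm_n\}=(m-n)L^\pm_{m+n}+\frac{c}{12}(m^3-m)\,\delta_{m+n,0},
\qquad c=6k .
\label{vir}
\end{equation}
{\it These two Virasoro algebras hold exactly at every point of $\Gamma$,
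and each charge generates a smooth diffeomorphism of the form
(\ref{xi}).} Moreover $L_0^+-L_0^-=\av{\cP\cA}=J$ identically.

The zero modes split as
\begin{equation}
L_0^\pm=h_\pm+\frac k4\av{\tilde I_\pm^2},\qquad
h_\pm=\frac k4\,(1+\alpha_\pm^2).
\label{h}
\end{equation}
The weights $h_\pm$ commute with both algebras and bound $L_0^\pm$ from
below. They equal $L_0^\pm$ when the oscillators vanish, as happens on any
axisymmetric solution in adapted coordinates. For $s^2\ge k|J_0|$ both
$\alpha_\pm$ are non-negative, and (\ref{alpha}) gives
\begin{equation}
2\pi\sqrt{\frac c6\Big(h_+-\frac c{24}\Big)}
+2\pi\sqrt{\frac c6\Big(h_--\frac c{24}\Big)}
=\pi k\,(\alpha_++\alpha_-)=S .
\label{cardy}
\end{equation}
{\it Thus, in this range, integrability forces the Cardy entropy to equal
the Wald entropy, for every $k$ and every choice of the tube.} The string
(\ref{string}) has $s=2GM^2$ and $J=0$, so that
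$L_0^\pm=c/24+6G^2M^4/c$ and $S=4\pi GM^2$ for any $\ell$. The four
dimensional Schwarzschild hole gives the same values directly, with
$x=\phi$ and $u$ supported away from the poles. For Kerr,
$s=GM^2+\sqrt{G^2M^4-J^2}\ge|J|$, so (\ref{cardy}) applies as soon as
$s\ge k$. In all three cases $c$ stays fixed as the hole grows, and large
holes have $L_0^\pm\gg c$.

The algebra (\ref{heis}) can be quantized exactly. The modes
$a_n^\pm=\sqrt{k/2}\,\av{e^{\pm inx}I_\pm}$ obey
$[a^\pm_m,a^\pm_n]=m\,\delta_{m+n,0}$, and normal ordering (\ref{T}) gives
\begin{equation}
L_n^\pm=\frac12\sum_m:\!a^\pm_{n-m}a^\pm_m\!:\;\pm\;in\sqrt{\frac k2}\;a_n^\pm
+\frac k4\,\delta_{n0}.
\end{equation}
For real $a_0^\pm$ this is the standard unitary oscillator representation
\cite{KR}. Its central charge is $\hat c=1+6k$, and its highest weights are
exactly the $h_\pm$ of (\ref{h}). Verma modules with $\hat c>1$ and $h>0$
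are irreducible and have the character of a Fock space, so each Fock space
is a single irreducible module. All states in a module share the same $S$
and $J_0$; they describe one black hole with its horizon excitations. The
degeneracy of the black hole is therefore the {\it multiplicity} of the
module, that is, a number of primary states.

To count these we make the following assumption. {\it With any other
charges held fixed, the black hole modules (those with $\alpha_\pm>0$) are,
with their multiplicities, the modules with $h_\pm>k/4$ in a unitary
spectrum of central charge $\hat c$ which has integer spins, a unique
vacuum, and a finite modular invariant partition function.} Let $N(S,J)$ be
the number of black hole modules with $J_0=J$ and entropy at most $S$. We
let $S\to\infty$ at fixed $k$, with $J$ an integer and $|J|/S$ bounded, as
it is for Kerr. All estimates below are uniform in $J$. Tauberian forms of
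Cardy's formula, including one at fixed spin, were proved in
\cite{MZ,PS,MP}. We follow their method and give the argument for our range
of spins.

Put $e_\pm=h_\pm-k/4$ for each primary. For a black hole module
(\ref{alpha}) gives $e_+-e_-=J_0$, and $e_++e_-$ increases with the entropy
at fixed $J_0$. So we have to count primaries of spin $J$ with $e_\pm>0$
and $e_++e_-\le E$, where
\begin{equation}
E=\frac{S^2}{8\pi^2k}+\frac{2\pi^2kJ^2}{S^2}.
\end{equation}
Set $\beta=4\pi^2k/S$, so that $\beta E=S/2+O(1/S)$. The partition function
multiplied by the two Dedekind functions is
\begin{equation}
W(\beta_+,\beta_-)=\sum_{\rm primaries}\;\prod_\pm e^{-\beta_\pm e_\pm}
\big(1-\delta_{h_\pm,0}\,e^{-\beta_\pm}\big),
\end{equation}
where the subtractions remove null states. It is holomorphic for
${\rm Re}\,\beta_\pm>0$. Modular invariance at $\beta_-=\beta_+^*$ and
analytic continuation give
\begin{equation}
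W(\beta_+,\beta_-)=\frac{2\pi}{\sqrt{\beta_+\beta_-}}\;
W\Big(\frac{4\pi^2}{\beta_+},\frac{4\pi^2}{\beta_-}\Big).
\label{mod}
\end{equation}
Let $\Xi(m)$ be the sum of $e^{-m(h_++h_-)}$ over all primaries. It
decreases to $1$ as $m\to\infty$. Term by term we have
$(1-e^{-m})^2\,\Xi(m)\le W(m,m)$ and
\begin{equation}
|W(\beta_+,\beta_-)|\le4\,e^{k\,{\rm Re}(\beta_++\beta_-)/4}\;
\Xi\big(\min{\rm Re}\,\beta_\pm\big).
\label{bd1}
\end{equation}
Combining these with (\ref{mod}) for $m\le1$, and using monotonicity for
$m\ge1$, we obtain
\begin{equation}
\Xi(m)\le C\,(1+m^{-3})\,e^{2\pi^2k/m}.
\label{bd2}
\end{equation}
The choice $m=S^{-1/2}$ shows that only $e^{O(\sqrt S)}$ primaries have
$h_++h_-\le|J|+k+1$. They include all primaries of spin $J$ with
$\min e_\pm\le0$, and all those whose null subtractions contribute to $W$
at spin $J$.

Let $g(t)=\int\hat g(\tau)e^{-i\tau t}d\tau/2\pi$ be integrable, with
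$\hat g$ supported in $|\tau|\le R$. Let ${\cal N}[g]$ be the sum of
$e^{-\beta E'}g(\beta E'-\beta E)$ over black hole modules of spin $J$,
where $E'=e_++e_-$. Projecting $W$ on spin $J$ gives
\begin{equation}
{\cal N}[g]=\int_{-R}^{R}\frac{d\tau}{2\pi}\,\hat g(\tau)\,e^{i\tau\beta E}
\int_{-\pi}^{\pi}\frac{d\nu}{2\pi}\,e^{-i\nu J}\,W(\beta_+,\beta_-)
+O\big(e^{C\sqrt S}\big),
\label{proj}
\end{equation}
with $\beta_\pm=\beta(1+it_\pm)$ and $t_\pm=\tau\mp\nu/\beta$. The error
accounts for the exceptional primaries just counted, each of which
contributes a bounded amount. Where $|\nu|\ge(R+2)\beta$ we have
$|t_\pm|\ge2$ and $\beta|t_\pm|\le\pi+R\beta$. For large $S$ it follows
that
\[
3\beta\le{\rm Re}\,\frac{4\pi^2}{\beta_\pm}\le\frac{S}{5k}.
\]
By (\ref{mod})--(\ref{bd2}) this region contributes
$O(S^4e^{S/10+S/6})$, which is $o(e^{S/2}/S)$. In the remaining region
$t_\pm$ are bounded, so ${\rm Re}(4\pi^2/\beta_\pm)\to\infty$ uniformly and
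the vacuum dominates the right side of (\ref{mod}). Now use
$\pi^2k/\beta=S/4$, $d\tau\,d\nu=\frac12\beta\,dt_+dt_-$ and
$(1+it)^{-1}+it=1-t^2/(1+it)$. The contribution of this region becomes
\[
\frac{e^{S/2}}{4\pi}\int dt_+dt_-\;\hat g(\tau)\,e^{-i\nu J}\,\big(1+o(1)\big)
\prod_\pm\frac{1}{\sqrt{1+it_\pm}}
\exp\Big[-\frac{S\,t_\pm^2}{4(1+it_\pm)}\Big].
\]
The exponentials in the product have modulus
$\exp[-St_\pm^2/4(1+t_\pm^2)]$, which is bounded by a Gaussian of width
$O(S^{-1/2})$. Also $\nu J=\frac12\beta J(t_--t_+)$, with $\beta J$
bounded. After rescaling $t_\pm$ by $\sqrt S$, dominated convergence shows
that the integral is $(4\pi/S)(\hat g(0)+o(1))$. Hence
\begin{equation}
{\cal N}[g]=\frac{e^{S/2}}{S}\Big(\int g\,dt+o(1)\Big).
\label{local}
\end{equation}
Finally $N(S,J)=e^{\beta E}{\cal N}[g_*]$, where $g_*(t)=e^t$ for $t\le0$
and $g_*(t)=0$ for $t>0$. This function has continuous integrable majorants
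and minorants whose Fourier transforms have compact support and whose
integrals are arbitrarily close to $1$ \cite[Sec.~8.3]{MV}. Since
${\cal N}$ is a positive functional, (\ref{local}) extends to $g_*$, and
\begin{equation}
N(S,J)=\frac{e^{S}}{S}\,\big(1+o(1)\big).
\label{count}
\end{equation}
{\it Under the modular assumption, the statistical entropy is therefore
$S-\log S+o(1)$ for every $k>0$.} The constant $k$ has dropped out of the
prefactor as well as the exponent. No large $k$ limit was needed, because
primaries grow at the rate set by $\hat c-1=6k$, which undoes the quantum
shift of the central charge.

A few remarks delimit these results.
1) Equations (\ref{vir}) and (\ref{cardy}) are identities of classical
gravity, whereas (\ref{count}) is conditional. The algebra leaves the
multiplicities free, and the vacuum required by modular invariance is not
one of the Fock modules. In Einstein gravity (\ref{cardy}) even holds when
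$B$ is not a horizon, so the agreement is not by itself evidence for the
modular assumption. The logarithm in (\ref{count}) omits loops of exterior
fields.
2) The transformation law (\ref{conf}) is an input, taken from the
conformal vector fields of \cite{HHPS}. If $\epsilon'$ in it were replaced
by $q\epsilon'$, one would find $c=6kq^2$ and a Cardy entropy $|q|S$. The
value $q=1$ is the one for which $\partial w^+/\partial V$ transforms as a
Jacobian.
3) In Einstein gravity (\ref{alpha}) implies
$\alpha_+-\alpha_-=16\pi G_DJ_0/A$ and
$c=3A/2\pi G_D(\alpha_++\alpha_-)$. These are the relations found on
axisymmetric backgrounds in \cite{CCLST,CS,Chen}, which is an independent
check. For $D=3$ and $k=\ell_{\rm AdS}/4G_3$, (\ref{T}) reduces to the
construction of \cite{Afshar}. The Kerr/CFT value $c=12J$ can be matched on
any one rotating solution by choosing $k$, but it cannot follow $J$ across
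$\Gamma$.
4) The absence of a central term in (\ref{corner}), stressed in \cite{Set},
concerns charges linear in $p$ and $j_A$. Ours are nonlinear, and this is
how smoothness and a central charge coexist.
5) The charges are conserved, since a time translation at infinity can be
continued inward so as to vanish near $B$. We have constructed an action of
the Lie algebra only. A large finite transformation may reach the boundary
$p=0$ of $\Gamma$, and the Fock quantization does not impose the inequality
$p>0$.
6) The relation between $\ell$ and $M$ required in \cite{DGM} is not
needed. The classical results hold on both sides of the Gregory--Laflamme
threshold \cite{GL}, and the four dimensional black hole requires no extra
dimension.

\end{document}
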